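\documentclass{amsart}
\usepackage{enumerate,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1_0}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\lb}{\underline b}
\newcommand{\ub}{\overline b}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Quantization coefficients for self-affine measures]{On the existence of the quantization coefficient for self-affine measures on Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

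\begin{abstract}
We determine the asymptotic behaviour, up to a factor $1+o(1)$, of the quantization error of a self-affine measure on a Bedford-McMullen carpet. Every order $r\ge0$ and every norm is allowed, and no separation is assumed. The quantization coefficient exists unless the weights satisfy an explicit arithmetic relation. Under that relation the normalized error is asymptotically periodic or quasi-periodic. Whenever the coefficient exists, we identify the point density measure. For carpets with gaps whose two bases have commensurable logarithms, we show that the arithmetic relation is equivalent to non-existence of the coefficient.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Quantization theory asks how well a probability measure can be approximated by measures carried by $k$ points. The question comes from signal processing, and its mathematical foundations are laid in \cite{GL00,GL04}. For absolutely continuous measures, Zador's theorem says that the suitably normalized error converges. This paper treats the corresponding problem for self-affine measures.

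Fix any norm on $\R^2$, with metric $d$, and let $\mathcal D_k$ be the family of non-empty subsets of $\R^2$ with at most $k$ points. The $k$th \emph{quantization error} of order $r$ of a probability measure $\mu$ is
\[
e_{k,r}(\mu):=\begin{cases}
\inf_{\alpha\in\mathcal D_k}\big(\int d(z,\alpha)^r\,d\mu(z)\big)^{1/r},&r>0,\\
\inf_{\alpha\in\mathcal D_k}\exp\int\log d(z,\alpha)\,d\mu(z),&r=0.
\end{cases}
\]
A set attaining the infimum is called \emph{$k$-optimal}. The lower and upper limits of $k^{1/s}e_{k,r}(\mu)$ are denoted by $\underline Q_r^s(\mu)$ and $\overline Q_r^s(\mu)$.

Let $2\le m<n$ be integers, let $G\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$, and let $(p_{ij})_{(i,j)\in G}$ be a probability vector with positive entries. The maps $f_{ij}(x,y):=((x+i)/n,(y+j)/m)$ determine the \emph{Bedford-McMullen carpet} $E$ and the \emph{self-affine measure} $\mu$ through
\[
E=\bigcup_{(i,j)\in G}f_{ij}(E),\qquad \mu=\sum_{(i,j)\in G}p_{ij}\,\mu\circ f_{ij}^{-1}.
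\]
Let $G_x,G_y$ be the coordinate projections of $G$, and put
\[
G_{x,j}:=\{i:(i,j)\in G\},\qquad q_j:=\sum_{i\in G_{x,j}}p_{ij},\qquad \theta:=\frac{\log m}{\log n}.
\]
As in \cite{KZ}, we assume $\card G_x,\card G_y\ge2$; the excluded measures are self-similar.

Kesseb\"ohmer and Zhu \cite{KZ} showed that the quantization dimension of $\mu$ of order $r$ is the number $s_r$ given by
\[
s_0\log m=-\theta\sum_{G}p_{ij}\log p_{ij}-(1-\theta)\sum_{G_y}q_j\log q_j
\]
and, for $r>0$, by
\begin{equation}\label{dim}
P_1^\theta P_2^{1-\theta}=1,\quad P_1:=\sum_G(p_{ij}m^{-r})^\kappa,\quad P_2:=\sum_{G_y}(q_jm^{-r})^\kappa,\quad\kappa:=\frac{s_r}{s_r+r}.
\end{equation}
For $r=0$ we have $\kappa=P_1=P_2=1$. Under homogeneity conditions on the rows they also obtained
\begin{equation}\label{order}
0<\underline Q_r^{s_r}(\mu)\le\overline Q_r^{s_r}(\mu)<\infty.
\end{equation}
Zhu \cite{Zhu} removed these conditions for $r>0$. For $r=0$, Zhu and Zou \cite{ZZ} proved \eqref{order} when the rectangles $f_{ij}([0,1]^2)$ are pairwise disjoint. These results give the error up to a bounded factor. They leave open whether the \emph{quantization coefficient exists}, that is, whether $k^{1/s_r}e_{k,r}(\mu)$ has a limit in $(0,\infty)$.

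The answer depends on the arithmetic of the weights. Let $H$ be the closed subgroup of $\R$ generated by all the numbers $\log(p_{ij}/p_{i'j'})$ and $\log(q_j/q_{j'})$. Thus $H=\{0\}$ exactly when the $p_{ij}$ are all equal and all non-empty rows have the same size. Fix $(i,j)\in G$ and put
\[
\chi_r:=r\log m-\theta\log p_{ij}-(1-\theta)\log q_j .
\]
We call the weights \emph{$r$-arithmetic} if either $H=\{0\}$, or
\[
H=h\Z\ \text{ for some } h>0\quad\text{and}\quad\chi_r/h\in\Q+\theta\Q .
\]
Equivalently, the group
\[
\Sigma_r:=\{\xi\in\R:\ \xi H\subset\Z,\ \xi\chi_r\in\Z+\theta\Z\},
\]
which does not depend on the choice of $(i,j)$, is non-trivial. This group is free abelian of rank $d_r\le2$, and $d_r=2$ if and only if $H=\{0\}$ and $\theta\notin\Q$. Choose a basis $\xi_1,\dots,\xi_{d_r}$ and set
\[
\iota(t):=(\xi_1t,\dots,\xi_{d_r}t)\in\mathbb T^{d_r}:=(\R/\Z)^{d_r},
\]
where $\mathbb T^0$ is a point. Our main result reads as follows.

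\begin{theorem}\label{main}
For every $r\ge0$ there is a continuous function $\Theta_r:\mathbb T^{d_r}\to(0,\infty)$ such that
\[
k^{1/s_r}e_{k,r}(\mu)=\Theta_r\big(\iota(\kappa^{-1}\log k)\big)+o(1)\qquad(k\to\infty).
\]
In particular, \eqref{order} always holds. Moreover:
\begin{enumerate}[(a)]
\item If the weights are not $r$-arithmetic, then the quantization coefficient of order $r$ exists.
\item If the quantization coefficient of order $r$ exists and $\alpha_k$ is $k$-optimal for each $k$, then $k^{-1}\sum_{a\in\alpha_k}\delta_a$ converges weakly to the self-affine measure on $E$ with weights $\widetilde p_{ij}:=p_{ij}^\kappa/\sum_Gp_{i'j'}^\kappa$.
\end{enumerate}
\end{theorem}

For the converse of (a) we ask for one empty row and one non-empty row which is not full:
\begin{equation}\label{gap}
\card G_y<m\quad\text{and}\quad\card G_{x,j_0}<n\ \text{ for some }j_0\in G_y.
\end{equation}

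\begin{theorem}\label{converse}
Assume \eqref{gap}, and assume that $\theta\in\Q$ or $H=\{0\}$. Then, for every $r\ge0$, the quantization coefficient of order $r$ exists if and only if the weights are not $r$-arithmetic.
\end{theorem}

Neither assumption can be omitted (Examples \ref{exleb} and \ref{exirr}). Since $r\mapsto\chi_r$ is injective, the two theorems give the following.

\begin{corollary}
If $H=\R$, the quantization coefficient exists for every $r\ge0$. If $H\ne\{0\}$, it exists for all but countably many $r\ge0$. If $H=\{0\}$ and \eqref{gap} holds, it exists for no $r\ge0$.
\end{corollary}

When $\card G\ge3$, we have $H=\R$ for Lebesgue almost every probability vector.

\begin{remark}
For non-arithmetic self-similar measures with suitable separation, the existence of the coefficient was derived from the renewal theorem by P\"otzelberger \cite{P} and by Graf and Luschgy \cite{GL05}. The latter paper also finds the limit of the empirical measures, known as the \emph{point density measure}; see the survey \cite{KZs} for this problem. Non-existence for the Cantor distribution goes back to \cite{GL97}. On a carpet, approximate squares are not similar copies of the whole, so the renewal equation of the self-similar theory is not available.
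\end{remark}

\begin{remark}
Several ideas below are borrowed. The weights $\widetilde p_{ij}$ appear in \cite{KZ}, and the comparison of approximate squares with a product measure on $G^{\mathbb N}\times G_y^{\mathbb N}$ is due to Zhu \cite{Zhu}. Lagrangian formulations are standard in source coding (cf.\ \cite{GLL}). Shielding a cell by extra points near its boundary comes from the proof of Zador's theorem in \cite{GL00}. The product structure of magnifications of $\mu$ is well known (cf.\ \cite{FFS}). Lemma \ref{renewal} adapts Feller's proof of the renewal theorem \cite[Chapter XI]{F}, and Lemma \ref{legendre} uses an exchange argument of Shapley-Folkman type.
\end{remark}

\section{Preliminaries}

Fix $r\ge0$ and write $s:=s_r$. For $r>0$ put $\varphi(x):=x^r$ and $\one:=0$. For $r=0$ put $\varphi(x):=\log x$ and $\one:=1$. The letters $c,C$ denote positive constants that depend only on the carpet, the weights, $r$ and the norm, unless indicated otherwise. We write $[x]$ for the integer part of $x$ and $A^\circ$ for the interior of $A$. Set
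\begin{gather*}
a_{ij}:=-\log(p_{ij}m^{-r}),\quad b_j:=-\log(q_jm^{-r}),\quad \lb:=\min b_j>0,\quad\ub:=2\max a_{ij},\\
\widetilde p_{ij}=e^{-\kappa a_{ij}}/P_1,\qquad\widetilde q_j:=e^{-\kappa b_j}/P_2 .
\end{gather*}
As $\kappa\le1$, we have $P_2\le P_1$, and hence $P_2\le1$.

For $0\le\ell\le k$, a word
\[
\sigma=(\sigma_a,\sigma_b)=\big((i_1,j_1),\dots,(i_\ell,j_\ell),j_{\ell+1},\dots,j_k\big)\in G^\ell\times G_y^{k-\ell}
\]
has length $|\sigma|:=k$ and codes the rectangle
\[
F_\sigma:=\Big(\sum_{h\le\ell}i_hn^{-h},\sum_{h\le k}j_hm^{-h}\Big)+[0,n^{-\ell}]\times[0,m^{-k}].
\]
We call the $i_h$ its column digits and the $j_h$ its row digits. The marginals of $\mu$ have no atoms, so $\mu_\sigma:=\mu(F_\sigma)=\prod_{h\le\ell}p_{i_hj_h}\prod_{h>\ell}q_{j_h}$. Let $\pi(\sigma)$ be the same product formed with $\widetilde p,\widetilde q$, and define
\[
S(\sigma):=-\log(\mu_\sigma m^{-rk}),\qquad u(\sigma):=\ell-k\theta,\qquad Z(\sigma):=(S(\sigma),u(\sigma)).
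\]
Then $Z(\sigma)$ is a sum of \emph{steps}: a letter $(i,j)$ of $\sigma_a$ contributes $(a_{ij},1-\theta)$, and a letter $j$ of $\sigma_b$ contributes $(b_j,-\theta)$. By \eqref{dim},
\begin{equation}\label{tilt}
\pi(\sigma)=e^{-\kappa S(\sigma)}(P_2/P_1)^{u(\sigma)}.
\end{equation}

For $\omega\in[0,1)$, let $\Omega_\omega$ be the set of all words with $\ell=\ell_\omega(k):=[k\theta+\omega]$, $k\ge0$. These words satisfy $|u(\sigma)|<1$, and their rectangles are the \emph{approximate squares}. Inclusion makes $\Omega_\omega$ a tree. We write $\sigma^{(i)}$ for the ancestor of $\sigma$ that lies $i$ generations above it, and $\sigma^\flat:=\sigma^{(1)}$. The difference $Z(\sigma)-Z(\sigma^\flat)$ equals
\begin{equation}\label{parent}
(b_{j_k},-\theta)\quad\text{or}\quad(b_{j_k}+a_{i_\ell j_\ell}-b_{j_\ell},1-\theta),
\end{equation}
according as $\ell_\omega(k-1)$ is $\ell$ or $\ell-1$. In particular $\lb\le S(\sigma)-S(\sigma^\flat)\le\ub$. For $x\ge0$, the rectangles of the finite antichain
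\[
\Lambda_\omega(x):=\{\sigma\in\Omega_\omega:S(\sigma^\flat)\le x<S(\sigma)\}
\]
cover $E$ and have disjoint interiors. Finally, there is $c_0>0$ such that, for every descendant $\tau$ of $\sigma$,
\begin{equation}\label{c0}
F_\tau\cap\partial F_\sigma=\emptyset\quad\Longrightarrow\quad d(F_\tau,\R^2\setminus F_\sigma^\circ)\ge c_0m^{-|\tau|}.
\end{equation}

\subsection{On the counting of approximate squares}

Let $X_1,X_2,\ldots\in G$ and $Y_1,Y_2,\ldots\in G_y$ be independent random letters with laws $\widetilde p$ and $\widetilde q$. Let $\eta_1,\eta_2$ be the laws of their steps, and put
\[
Z_{\ell,h}:=Z(X_1,\dots,X_\ell,Y_1,\dots,Y_h),\qquad (S_k^\omega,u_k^\omega):=Z_k^\omega:=Z_{\ell_\omega(k),\,k-\ell_\omega(k)}.
\]
The sequence $(S_k^\omega)_k$ has independent increments, all in $[\lb,\ub]$.

Call $\tau\in\Omega_\omega$ \emph{$N$-marginal} if $|\tau|\ge N$ and $F_\tau$ meets $\partial F_{\tau^{(N)}}$. Every word is $0$-marginal.

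\begin{lemma}\label{count}
For all $\omega$, $x$ and $N\ge0$, at most $Ce^{\kappa x-cN}$ words $\tau\in\Omega_\omega$ with $S(\tau)\in[x,x+1]$ are $N$-marginal. In particular, $\card\Lambda_\omega(x)\le Ce^{\kappa x}$.
\end{lemma}

\begin{proof}
Let $N':=[N\min\{\theta,1-\theta\}]$. If $\tau$ is $N$-marginal, then the last $N'$ column digits of $\tau_a$ coincide, or the last $N'$ letters of $\tau_b$ coincide. With $\ell=\ell_\omega(k)$, the reversed word $(X_\ell,\dots,X_1,Y_{k-\ell},\dots,Y_1)$ has law $\pi$ on the $k$th generation of $\Omega_\omega$. It can be $N$-marginal only on the event $\mathcal A$ that $X_1,\dots,X_{N'}$ lie in one column or $Y_1=\dots=Y_{N'}$. This event does not depend on $k$, and $\PP(\mathcal A)\le Ce^{-cN}$. So the words in question have total $\pi$-weight at most
\[
\EE\big[1_{\mathcal A}\card\{k:S_k^\omega\in[x,x+1]\}\big]\le Ce^{-cN}.
\]
By \eqref{tilt}, each of them has weight at least $ce^{-\kappa x}$.
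\end{proof}

Let $\Gamma\subset\R^2$ be the closed group generated by all steps. It contains two linearly independent vectors, so $\R^2/\Gamma$ is compact. For fixed $(i,j)\in G$, a pair $(\xi,\zeta)$ defines a character $(y,u)\mapsto\exp(2\pi\sqrt{-1}(\xi y+\zeta u))$ of $\R^2/\Gamma$ if and only if
\[
\xi H\subset\Z,\qquad\xi a_{ij}+(1-\theta)\zeta\in\Z,\qquad\xi b_j-\theta\zeta\in\Z .
\]
Since $\chi_r=\theta a_{ij}+(1-\theta)b_j$, such a $\zeta$ exists precisely when $\xi\in\Sigma_r$. Characters separate points. Hence, along any sequence of values of $t$, the point $\iota(t)$ converges if and only if $(t,0)$ converges modulo $\Gamma$.

A sequence $t\to\infty$ with this property is called \emph{admissible}. Its translates are admissible too. A function $f$ is called \emph{regular} if it has a finite limit along every admissible sequence. For regular $f$,
\begin{equation}\label{reg}
f(t)=F(\iota(t))+o(1)\quad(t\to\infty)\qquad\text{with }F\in C(\mathbb T^{d_r}).
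\end{equation}
Indeed, by Kronecker's theorem each $z\in\mathbb T^{d_r}$ is the limit of $\iota(t)$ along some admissible sequence. Interlacing two sequences shows that the limit $F(z)$ of $f$ depends only on $z$. A diagonal argument shows that $F$ is continuous, and \eqref{reg} follows by compactness.

We now study the measures
\[
U_t:=\sum_{\ell,h\ge0}\PP\big(Z_{\ell,h}-(t,0)\in\cdot\,\big).
\]
For every realization of the letters,
\begin{equation}\label{bounded}
\text{each unit square contains $Z_{\ell,h}$ for at most $C$ pairs $(\ell,h)$.}
\end{equation}
To see this, note that two such pairs satisfy $|(1-\theta)(\ell-\ell')-\theta(h-h')|\le1$. If the two differences have opposite signs, this bounds them. Otherwise the first coordinate gives $\lb(|\ell-\ell'|+|h-h'|)\le1$.

To avoid discontinuities, we average over the threshold and over $\omega$. Let $\langle\cdot\rangle$ denote integration over $(x,\omega)\in[0,1)^2$. For $\be=(y',u')$ with $y'>0$, define the continuous, compactly supported function
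\[
\varpi_\be(y,u):=\big|[0,1)\cap[y-y',y)\big|\cdot\big|[0,1)\cap[u,u+1)\cap[u-u',u-u'+1)\big|,
\]
where $|\cdot|$ denotes length. Observe that $\ell_\omega(k)=\ell$ if and only if $\omega\in[u,u+1)$ with $u=\ell-k\theta$. Thus, if $\sigma_a,\sigma_b$ are non-empty and $\be,\be'$ are the two vectors in \eqref{parent}, then
\begin{equation}\label{avtree}
\big\langle1_{\{\sigma\in\Lambda_\omega(t+x)\}}\big\rangle=(\varpi_\be+\varpi_{\be'})\big(Z(\sigma)-(t,0)\big).
\end{equation}
Similarly, let $t\ge0$ and $K:=\min\{k:S_k^\omega>t+x\}$. Decomposing according to the position at time $K-1$ and the following step, we find for continuous $\phi:\R^2\to\R$ that
\begin{equation}\label{avwalk}
\big\langle\EE\,\phi(Z_K^\omega-(t,0))\big\rangle=\int g_\phi\,dU_t,\qquad g_\phi(z):=\int(\phi\varpi_\be)(z+\be)\,d(\eta_1+\eta_2)(\be).
\end{equation}
Note that $g_\phi\in C_c(\R^2)$.

\begin{lemma}\label{renewal}
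Suppose that $t\to\infty$ along a sequence with $(t,0)\to z_0$ modulo $\Gamma$. Then $U_t$ converges vaguely to a non-zero $\Gamma$-invariant measure $V$ carried by $\Gamma-z_0$.
\end{lemma}

\begin{proof}
By \eqref{bounded}, the family $(U_t)$ is vaguely relatively compact. Let $V$ be a limit point. It is carried by $\Gamma-z_0$, and its mass on unit squares is bounded. We have
\[
U_0-\eta_1*U_0=\sum_{h\ge0}\eta_2^{*h},\qquad U_0-\eta_2*U_0=\sum_{\ell\ge0}\eta_1^{*\ell}.
\]
On any horizontal strip of finite width, both right-hand sides have bounded support. Hence $V=\eta_1*V=\eta_2*V$.

The Choquet-Deny theorem \cite{CD} states that, if $\eta$ is a probability measure on $\R^2$, then a bounded continuous solution of $f=f*\eta$ has every point of the support of $\eta$ as a period. Applied to $g*V$ with $g\in C_c(\R^2)$, it shows that $V$ is $\Gamma$-invariant. So $V$ is a multiple of the Haar measure of $\Gamma$, translated by $-z_0$. Taking $\phi=1$ in \eqref{avwalk} gives $\int g_1\,dV=1$, which determines the multiple. The limit point is therefore unique and non-zero.
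\end{proof}

A \emph{pattern} $\bp$ prescribes finitely many initial and final letters of $\sigma_a$ and of $\sigma_b$. Let $\pi(\bp)$ be the product of the weights $\widetilde p,\widetilde q$ of these letters, and let $z_\bp\in\Gamma$ be the sum of their steps.

\begin{lemma}\label{pattern}
In the situation of Lemma \ref{renewal}, for every pattern $\bp$ and every $g\in C_c(\R^2)$,
\[
e^{-\kappa t}\sum_{\sigma\text{ with pattern }\bp}g\big(Z(\sigma)-(t,0)\big)\longrightarrow\pi(\bp)\int\widehat g\,dV,
\]
where $\widehat g(y,u):=g(y,u)e^{\kappa y}(P_1/P_2)^u$.
\end{lemma}

\begin{proof}
For the words that contribute, the lengths of $\sigma_a$ and $\sigma_b$ tend to infinity with $t$. By \eqref{tilt}, the left-hand side therefore equals $\pi(\bp)\int\widehat g(z+z_\bp)\,dU_t(z)$ for large $t$. Now apply Lemma \ref{renewal}.
\end{proof}

\subsection{On the Lagrangian of the quantization problem}

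For a finite measure $\rho\neq0$ with compact support, put
\[
v_k(\rho):=\inf_{\alpha\in\mathcal D_k}\int\varphi(d(z,\alpha))\,d\rho(z),\qquad L(\rho):=\inf_{k\ge1}\big(k+v_k(\rho)\big),
\]
and let $L(0):=0$. The function $\lambda\mapsto L(\lambda\rho)$ is concave on $(0,\infty)$. Taking unions of finite sets gives
\[
v_{k+k'}(\rho+\rho')\le v_k(\rho)+v_{k'}(\rho'),\qquad L(\rho+\rho')\le L(\rho)+L(\rho').
\]
For $\sigma\in\Omega_\omega$, let $\nu_\sigma$ be the image of $\mu(\cdot\,|F_\sigma)$ under the homothety of ratio $m^{|\sigma|}$ that maps $F_\sigma$ onto $[0,n^{-u(\sigma)}]\times[0,1]$. Then
\begin{equation}\label{scale}
L(e^t\mu|_{F_\sigma})=L(e^{t-S(\sigma)}\nu_\sigma)-\one\,e^t\mu_\sigma|\sigma|\log m,
\end{equation}
and the same identity holds with $v_k$ in place of $L$.

Let $\nu$ be the second marginal of $\mu$. With $\gamma:=-\log(\max_jq_j)/\log m$, we have $\nu(I)\le C|I|^\gamma$ for all intervals $I$. Put $\beta_*:=\min\{1,r+\gamma\}$, and fix
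\begin{equation}\label{beta}
\beta\in(\theta\beta_*,\beta_*).
\end{equation}
Let $\mathcal M$ be the set of non-zero measures on $[0,n]\times[0,1]$ whose second marginal is at most $\nu$. It contains every $\nu_\sigma$. Two measures are \emph{$\delta$-close} if they have a coupling carried by pairs of points at distance at most $\delta$.

\begin{lemma}\label{cont}
For every compact $J\subset(0,\infty)$ there is $C_J$ such that, for $\lambda\in J$ and $\rho,\rho'\in\mathcal M$:
\begin{enumerate}[(A)]
\item $|L(\lambda\rho)|\le C_J$ and $L(\lambda\rho)=\min_{k\le C_J}(k+\lambda v_k(\rho))$;
\item if $\rho,\rho'$ are $\delta$-close, then $|L(\lambda\rho)-L(\lambda\rho')|\le C_J\delta^\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider sets $\alpha$ in a fixed ball, because a distant point can be replaced by any point of $[0,n]\times[0,1]$. For $\alpha\in\mathcal D_k$ we have $\rho\{z:d(z,\alpha)\le\epsilon\}\le Ck\epsilon^\gamma$. As $\beta-r<\gamma$, this gives
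\begin{equation}\label{frost}
\int d(z,\alpha)^{r-\beta}\,d\rho(z)\le Ck.
\end{equation}
For $r=0$, Jensen's inequality now yields $v_k(\rho)\ge-\beta^{-1}\log(1+Ck)$. For $r>0$ this bound is trivial. Together with $v_1(\rho)\le C$, it proves (A).

For bounded $x,\delta>0$ we have $\varphi(x+\delta)-\varphi(x)\le C\delta^\beta(1+x^{r-\beta})$. If $r>\beta$, this is H\"older continuity. If $r\le\beta$, it follows from $\varphi(1+y)-\varphi(1)\le Cy^\beta$ for $y>0$. By \eqref{frost}, $|v_k(\rho)-v_k(\rho')|\le Ck\delta^\beta$, and (B) follows from (A).
\end{proof}

Let $\bj=(j_1,j_2,\ldots)$ be a finite or infinite word over $G_y$, and let $|u|\le1$. Take independent digits $I_h$ with $\PP(I_h=i)=p_{ij_h}/q_{j_h}$. We denote by $\nu_{u,\bj}\in\mathcal M$ the product of the law of $n^{-u}\sum_hI_hn^{-h}$ with $\nu$. The digit pairs of a $\mu$-random point are independent, so
\begin{equation}\label{close}
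\text{$\nu_\sigma$ is $Cn^{-N}$-close to $\nu_{u(\sigma),\bj}$ whenever $\sigma_b$ begins with $\bj\in G_y^N$.}
\end{equation}
By Lemma \ref{cont}, $L(\lambda\nu_{u,\bj})$ is jointly continuous in $(\lambda,u)$.

The next lemma takes the place of a separation condition.

\begin{lemma}\label{add}
Let $0\le x\le t$ and $\omega\in[0,1)$. There are numbers $\epsilon_\sigma\ge0$, $\sigma\in\Lambda_\omega(x)$, with $\sum_\sigma\epsilon_\sigma\le Ce^{\kappa t-c(t-x)}$, such that every finite non-empty set $\alpha$ satisfies
\begin{equation}\label{local}
L(e^t\mu|_{F_\sigma})\le\card(\alpha\cap F_\sigma^\circ)+e^t\int_{F_\sigma}\varphi(d(z,\alpha))\,d\mu(z)+\epsilon_\sigma.
\end{equation}
Consequently, if $\Lambda\subset\Lambda_\omega(x)$ and $F=\bigcup_{\sigma\in\Lambda}F_\sigma$, then
\begin{equation}\label{global}
0\le\sum_{\sigma\in\Lambda}L(e^t\mu|_{F_\sigma})-L(e^t\mu|_F)\le Ce^{\kappa t-c(t-x)}.
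\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal B_\sigma$ consist of $\sigma$ and those of its descendants whose rectangles meet $\partial F_\sigma$. Call $\tau\in\mathcal B_\sigma$ \emph{heavy} if $\tau=\sigma$ or $S(\tau)\le t$. For each heavy $\tau$, choose at most $C$ points such that every point of $F_\tau$ is within $c_0m^{-|\tau|-1}$ of one of them. Let $\alpha'$ consist of all these points together with $\alpha\cap F_\sigma^\circ$.

For $\mu$-almost every $z\in F_\sigma$, the words $\tau\in\mathcal B_\sigma$ with $z\in F_\tau$ form a finite chain, of lengths $|\sigma|,\dots,k_2$. The heavy ones are those of length at most some $k_1\le k_2$. If $d(z,\alpha')>d(z,\alpha)$, then the points of $\alpha$ nearest to $z$ lie outside $F_\sigma^\circ$, and \eqref{c0} gives
\[
c_0m^{-k_2-1}\le d(z,\alpha)<d(z,\alpha')\le c_0m^{-k_1-1}.
\]
So in every case, for $r=0$ as well as for $r>0$,
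\[
\varphi(d(z,\alpha'))-\varphi(d(z,\alpha))\le C\sum_{k_1<k\le k_2}m^{-rk}.
\]
Integrating and counting the added points, we obtain \eqref{local} with
\[
\epsilon_\sigma:=C\sum_{\tau\in\mathcal B_\sigma}\min\{1,e^{t-S(\tau)}\}.
\]
Here we used $S(\sigma)\le t+\ub$ for the term $\tau=\sigma$.

Suppose that $\tau\in\mathcal B_\sigma$ and $S(\tau)\in[x+i,x+i+1]$. Then $\tau$ lies at least $N:=\max\{0,[i/\ub]-1\}$ generations below $\sigma$, and so it is $N$-marginal. By Lemma \ref{count}, for some $c'>0$,
\[
\sum_\sigma\epsilon_\sigma\le C\sum_{i\ge0}e^{\kappa(x+i)-c'i}\min\{1,e^{t-x-i}\}.
\]
Put $c:=\min\{\kappa,c'/2\}$. Since $\min\{1,e^y\}\le e^{(\kappa-c)y}$ for all real $y$, the last sum is at most $Ce^{\kappa t-c(t-x)}$. Finally, \eqref{global} follows from subadditivity and from summing \eqref{local} over $\Lambda$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{converse}}

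We first find the asymptotics of $L$ and then pass to the errors. Let $w$ be a finite, possibly empty, word over $G$. Its rectangle $F_w$ is a cylinder of mass $p_w:=\mu_w$, and we write $\widetilde p_w:=\pi(w)$. Define
\[
\Phi_w(t):=e^{-\kappa t}L(e^t\mu|_{F_w})+\one\,p_wt/s,\qquad\Phi:=\Phi_\emptyset.
\]
Put $A:=\sum_Gp_{ij}a_{ij}$, $B:=\sum_{G_y}q_jb_j$ and $\zeta_w:=\one\,p_w(S(w)-|w|A)/s$. Note that $\sum_{|w|=N}\zeta_w=0$ for every $N$.

\begin{lemma}\label{lagr}
There is $\Psi\in C(\mathbb T^{d_r})$ such that, for every $w$,
\[
\Phi_w(t)=\widetilde p_w\Psi(\iota(t))+\zeta_w+o(1)\qquad(t\to\infty).
\]
If $r>0$, then $\min\Psi>0$.
\end{lemma}

\begin{proof}
Fix $T\ge1$ and $N\in\mathbb N$, and let $t\to\infty$ along an admissible sequence. Write $\sum^w$ for the sum over those $\sigma\in\Lambda_\omega(t+x)$ for which $\sigma_a$ begins with $w$. For large $t$, their rectangles partition $F_w$ up to a $\mu$-null set. By \eqref{global} and \eqref{scale},
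\[
\Phi_w(t+T)=M_1(t)+\one M_2(t)+O(e^{-cT}),
\]
where
\begin{align*}
M_1(t)&:=e^{-\kappa(t+T)}\Big\langle\sum\nolimits^wL(e^{t+T-S(\sigma)}\nu_\sigma)\Big\rangle,\\
M_2(t)&:=p_w\frac{t+T}s-\log m\,\Big\langle\sum\nolimits^w\mu_\sigma|\sigma|\Big\rangle.
\end{align*}

\emph{The term $M_1$.} Replace $\nu_\sigma$ by $\nu_{u(\sigma),\bj}$, where $\bj$ consists of the first $N$ letters of $\sigma_b$. By \eqref{close} and Lemmas \ref{count} and \ref{cont}, this changes $M_1$ by at most $C_Tn^{-\beta N}$. Now group the words according to $\bj$ and the last letters of $\sigma_a$ and $\sigma_b$. By \eqref{avtree}, each group gives a sum as in Lemma \ref{pattern}, with
\[
g(y,u)=e^{-\kappa T}(\varpi_\be+\varpi_{\be'})(y,u)\,L(e^{T-y}\nu_{u,\bj}).
\]
Hence the modified $M_1$ converges to $\widetilde p_w$ times a number that does not depend on $w$.

\emph{The term $M_2$.} Here $r=0$, so $\pi(\sigma)=\mu_\sigma$. Let $\PP_w,\EE_w$ refer to conditioning on $(X_1,\dots,X_{|w|})=w$. The length of $\sigma\in\Lambda_\omega(t+x)$ is the number of its ancestors $\tau$ with $S(\tau)\le t+x$. Summing one generation at a time, we obtain for large $t$
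\[
\sum\nolimits^w\mu_\sigma|\sigma|=p_w\sum_{k\ge0}\PP_w(S_k^\omega\le t+x)=p_w\EE_wK .
\]
As soon as $\ell_\omega(k)\ge|w|$, we have
\[
\EE_wS_k^\omega=ks\log m+(A-B)u_k^\omega+S(w)-|w|A.
\]
Under $\PP_w$, the sequence $S_k^\omega-\EE_wS_k^\omega$ is a martingale and $K$ is a bounded stopping time. Put $\phi(y,u):=y-(A-B)u$. For large $t$, optional stopping gives
\[
M_2(t)=\zeta_w+\frac{p_w}s\Big(T-\big\langle\EE_w\phi(Z_K^\omega-(t,0))\big\rangle\Big).
\]
As in \eqref{avwalk}, the last average equals $\int g_\phi(z+Z(w))\,dU_t(z)$ for large $t$. By Lemma \ref{renewal} it tends to $\int g_\phi\,dV$, which does not depend on $w$.

\emph{Conclusion.} Apply the above to the translate by $-T$ of a given admissible sequence. We get numbers $\Xi_{T,N}$, independent of $w$, such that along the given sequence
\[
\limsup|\Phi_w(t)-\widetilde p_w\Xi_{T,N}-\zeta_w|\le Ce^{-cT}+C_Tn^{-\beta N}.
\]
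Let first $N$ and then $T$ tend to infinity. It follows that $\Phi$ converges and that $\Phi_w-\widetilde p_w\Phi\to\zeta_w$ along this sequence. Every sequence tending to infinity has an admissible subsequence, so \eqref{reg} yields the first assertion.

\emph{Positivity.} Let $r>0$. The sequence $(S_k^0)_k$ visits $(t,t+\ub]$. Hence the words $\tau\in\Omega_0$ with $S(\tau)$ in this interval have total $\pi$-weight at least $1$, and there are at least $ce^{\kappa t}$ of them. By Lemma \ref{count}, we can fix $N$ such that at least half of them are not $N$-marginal. Let $t$ be large, let $\tau$ be one of this half, and let $\alpha$ be finite. By \eqref{c0}, either $\alpha$ meets $F^\circ_{\tau^{(N)}}$, or $e^t\int_{F_\tau}d(z,\alpha)^rd\mu\ge c$. A point lies in $F^\circ_{\tau^{(N)}}$ for only boundedly many of these $\tau$, because the corresponding words $\tau^{(N)}$ form a chain on which $|S-t|$ is bounded. Therefore $L(e^t\mu)\ge ce^{\kappa t}$.
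\end{proof}

If $t\to\infty$ and $\iota(t)\to z$, then Lemma \ref{lagr} gives, locally uniformly in $\lambda>0$,
\begin{equation}\label{psi}
e^{-\kappa t}L(\lambda e^t\mu)+\one\frac{\lambda t}s\longrightarrow\psi_z(\lambda):=\lambda^\kappa\Psi(z+\iota(\log\lambda))-\one\frac{\lambda\log\lambda}s.
\end{equation}
A priori, $L$ determines only the convex minorant of $k\mapsto v_k(\mu)$. The next lemma shows that asymptotically nothing is lost. Set
\[
R(t):=e^{(1-\kappa)t}\,v_{[e^{\kappa t}]}(\mu)+\one\,t/s,\qquad\text{so that}\quad R(\kappa^{-1}\log k)=\varphi\big(k^{1/s}e_{k,r}(\mu)\big).
\]

\begin{lemma}\label{legendre}
If $t\to\infty$ and $\iota(t)\to z$, then
\[
R(t)\longrightarrow R_z:=\max_{\lambda>0}\frac{\psi_z(\lambda)-1}{\lambda}.
\]
If $r>0$, then $R_z>0$.
\end{lemma}

\begin{proof}
The quotient tends to $-\infty$ as $\lambda\to0$. As $\lambda\to\infty$, it tends to $-\infty$ if $r=0$, and to $0$ from above if $r>0$. So the maximum is attained, and it is positive for $r>0$. Fix a compact interval $J\subset(0,\infty)$ which contains a maximizer and at whose endpoints the quotient is smaller than $R_z$.

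Let $k:=[e^{\kappa t}]$. From $L(\lambda e^t\mu)\le k+\lambda e^tv_k(\mu)$ and \eqref{psi} we get $\liminf R(t)\ge R_z$.

For the upper bound, fix a large $T$ and put
\[
L^+(\lambda):=\sum_{\sigma\in\Lambda_0(t-T)}L(\lambda e^t\mu|_{F_\sigma}),\qquad\lambda\in J.
\]
By \eqref{scale} and Lemma \ref{cont}, each summand is the minimum of the affine functions $k_\sigma+\lambda e^tv_{k_\sigma}(\mu|_{F_\sigma})$ over $k_\sigma\le C_T$, where $C_T$ does not depend on $t$ or $\sigma$. By \eqref{global} and \eqref{psi}, the function
\[
h(\lambda):=e^{-\kappa t}\,\frac{L^+(\lambda)-k+C_T}{\lambda}+\one\frac ts
\]
differs from $(\psi_z(\lambda)-1)/\lambda$ on $J$ by at most $C_Je^{-cT}+o(1)$. So, if $T$ and then $t$ are large, $h$ attains its maximum over $J$ at an interior point $\lambda$.

Let $k_\sigma^-$ and $k_\sigma^+$ be minimizing indices immediately to the left and to the right of $\lambda$. Both are also minimizing at $\lambda$. Since $h$ has a maximum at $\lambda$, the signs of its one-sided derivatives give
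\[
\sum_\sigma k_\sigma^-\le k-C_T\le\sum_\sigma k_\sigma^+.
\]
Replace $k_\sigma^-$ by $k_\sigma^+$ for one $\sigma$ at a time. Each replacement changes the sum by at most $C_T$, so we reach minimizing indices with $k-C_T\le\sum k_\sigma\le k$. For these,
\[
\lambda e^tv_k(\mu)\le\sum_\sigma\lambda e^tv_{k_\sigma}(\mu|_{F_\sigma})\le L^+(\lambda)-k+C_T.
\]
Thus $R(t)\le h(\lambda)\le R_z+C_Je^{-cT}+o(1)$. It remains to let $T\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{legendre}, the function $R$ is regular. By \eqref{reg}, $z\mapsto R_z$ is continuous and $R(t)=R_{\iota(t)}+o(1)$. The asymptotic formula follows with $\Theta_r(z):=\varphi^{-1}(R_z)$.

\emph{ad (a):} In this case $d_r=0$, so $\Theta_r$ is a constant.

Before turning to (b), we record that
\begin{equation}\label{iff}
\text{the quantization coefficient exists if and only if $\Psi$ is constant.}
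\end{equation}
If $\Psi$ is constant, then so is $R_z$. Conversely, suppose that $k^{1/s}e_{k,r}(\mu)\to Q\in(0,\infty)$, so that $v_k(\mu)=\varphi((Q+o(1))k^{-1/s})$. The minimizing $k$ in $L(e^t\mu)$ tends to infinity with $t$. Substituting $k=xe^{\kappa t}$, we see that $\Phi(t)\to\min_{x>0}(x+\varphi(Qx^{-1/s}))$, and $\Psi$ is constant.

\emph{ad (b):} By \eqref{iff}, $\psi:=\psi_z$ and $R_*:=R_z$ do not depend on $z$, and $\psi$ is smooth. The line $\lambda\mapsto1+\lambda R_*$ is tangent to $\psi$ at some $\lambda_*>0$. Fix $N$. For $t=\kappa^{-1}\log k$ and $w\in G^N$, put
\begin{align*}
x_w&:=k^{-1}\card(\alpha_k\cap F_w^\circ),\\
y_w&:=e^{(1-\kappa)t}\int_{F_w}\varphi(d(z,\alpha_k))\,d\mu(z)+\one\,p_wt/s-\zeta_w .
\end{align*}
Then $\sum_wx_w\le1$ and $\sum_wy_w=R(t)\to R_*$. Apply \eqref{local} with $t+\log\lambda$ in place of $t$ and with $x=t/2$, and sum over the rectangles contained in $F_w$. Subadditivity and Lemma \ref{lagr} give, for each $\lambda>0$,
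\[
\widetilde p_w\psi(\lambda)\le x_w+\lambda y_w+o(1).
\]
At $\lambda=\lambda_*$ the left-hand sides add up to $1+\lambda_*R_*$, so there each of these inequalities is an asymptotic equality. Hence $(x_w,y_w)$ stays bounded, and each of its limit points describes the tangent to $\widetilde p_w\psi$ at $\lambda_*$. That tangent is $\lambda\mapsto\widetilde p_w(1+\lambda R_*)$. Therefore $x_w\to\widetilde p_w$ for all $w\in G^N$. These limits add up to $1$, and the diameters of the $F_w$ tend to $0$ as $N\to\infty$. This proves the weak convergence. \qed

\subsection{Proof of Theorem \ref{converse}}

In view of Theorem \ref{main}(a), we suppose that the weights are $r$-arithmetic and that the coefficient exists, and we derive a contradiction. By \eqref{iff}, the limit $\psi$ in \eqref{psi} is smooth. We shall find many isolated pieces of $\mu$ whose Lagrangians all bend sharply near one value of $\lambda$.

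The group $\Gamma$ is discrete. Indeed, if $H=\{0\}$, it is generated by two independent vectors. If $\theta$ is rational with denominator $v$, then $\R^2/\Gamma$ has the character $(0,v)$ as well as a character $(\xi,\zeta)$ with $\xi\ne0$.

Take words in $\Omega_0$ whose lengths $k$ tend to infinity with $k\theta-[k\theta]\to0$. Their values of $Z$ form a sequence $(t,u)\in\Gamma$ with $t\to\infty$ and $-1<u\le0$, $u\to0$. All limits below are taken along this sequence. By Lemma \ref{renewal}, there is $c_1>0$ such that
\begin{equation}\label{atom}
U_t(\{z+(0,u)\})\to c_1\qquad\text{for every }z\in\Gamma.
\end{equation}
The words with $Z(\sigma)=(t,u)$ form an antichain in $\Omega_0$.

\emph{Step 1: isolated pieces.} Choose $(i,j),(i',j')\in G$ with $i\ne i'$, and let $j_0$ be as in \eqref{gap}. Choose $j_*$ with $q_{j_*}$ maximal. Put $\bj:=(j,j',j_0,j_*,j_*,\ldots)$, and let $\bj_N$ consist of the first $N\ge3$ letters of $\bj$.

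Let $K_1$ be the union of the closed $n$-adic intervals of order three with digits in $G_{x,j}\times G_{x,j'}\times G_{x,j_0}$. It contains no open $n$-adic interval of order two. So there is a closed interval $J_1$ with $[n^{-2},1-n^{-2}]\subset J_1\subset(0,1)$ and with endpoints outside $K_1$. Note that $J_1$ contains the interval with digits $(i,i')$. By \eqref{gap}, the support $K_2$ of $\nu$ is nowhere dense. So there is a closed interval $J_2\subset(0,1)$ with $\nu(J_2)>0$ and with endpoints outside $K_2$. The restriction $\rho_*$ of $\nu_{0,\bj}$ to $J_1\times J_2$ is non-zero and belongs to $\mathcal M$.

Suppose that $Z(\sigma)=(t,u)$ and that $\sigma_b$ begins with $\bj_N$. Let $W_\sigma$ be the image of $J_1\times J_2$ under the natural affine map of $[0,1]^2$ onto $F_\sigma$. The set $E\cap F_\sigma^\circ$ lies in the image of $K_1\times K_2$, and $K_1\times K_2$ misses the boundary of $J_1\times J_2$. Hence
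\begin{equation}\label{island}
d(E\cap W_\sigma,E\setminus W_\sigma)\ge cm^{-|\sigma|}.
\end{equation}
Let $\rho_\sigma$ be the part of $\nu_\sigma$ that corresponds to $W_\sigma$. In the normalized coordinates, membership of $J_1\times J_2$ depends only on the first three column digits and on the second coordinate. So the coupling behind \eqref{close} shows that
\begin{equation}\label{close2}
\text{$\rho_\sigma$ is $C(n^{-N}+|u|)$-close to $\rho_*$.}
\end{equation}

\emph{Step 2: good words.} A region of very small mass near $W_\sigma$ could share its nearest quantizing points with $W_\sigma$. To exclude this, let $M\in\mathbb N$ and put $D_i:=M+[i\lb/\ub]$. Call a word $\sigma$ as in Step 1 \emph{good} if there is no $i\in\{0,\dots,|\sigma|\}$ for which $\sigma^{(i)}$ is $D_i$-marginal. Let $\mathcal G_{N,t}$ be the set of good words. We claim that $M$ and $c>0$ can be chosen, independently of $N$, so that
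\begin{equation}\label{many}
\liminf e^{-\kappa t}\card\mathcal G_{N,t}\ge c\,\widetilde q_{j_*}^{\,N}.
\end{equation}

Consider the random words $\sigma=(X_\ell,\dots,X_1,\bj_N,Y_h,\dots,Y_1)$, $\ell,h\ge0$. By \eqref{atom}, the expected number of pairs $(\ell,h)$ with $Z(\sigma)=(t,u)$ tends to $c_1$. If such a word is not good, then one of the following holds for some $i$:
\begin{enumerate}[(1)]
\item the letters $X_{[i\theta]+2},\dots,X_{[i\theta]+[D_i\theta]}$ lie in one column;
\item $Y_{i+1}=\dots=Y_{i+D_i}$;
\item $i+D_i>h$, and $D_i$ consecutive row digits of $\sigma$ coincide.
\end{enumerate}
The union over all $i\ge0$ of the events (1) and (2) does not depend on $\ell,h,N$, and it has probability at most $Ce^{-cM}$. By \eqref{bounded}, it contributes at most $Ce^{-cM}$ to the expected number. Fix $M$ so that this is less than $c_1/2$.

In case (3) we have $D_i\ge ch$. Only $O(t)$ pairs $(\ell,h)$ are relevant, and for large $t$ both $\ell$ and $h$ are comparable to $t$. So for fixed $N$, case (3) contributes at most $C_Nt^2e^{-ct}\to0$. It follows that
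\[
\liminf\sum_{\sigma\in\mathcal G_{N,t}}\pi(\sigma)\ge\tfrac12c_1\pi(\bj_N),
\]
and \eqref{tilt} gives \eqref{many}.

\emph{Step 3: exact splitting.} We claim that there is $\lambda_0>0$, independent of $N$ and $t$, such that for $\lambda\ge\lambda_0$,
\begin{equation}\label{split}
L(\lambda e^t\mu)=\sum_{\sigma\in\mathcal G_{N,t}}L(\lambda e^t\mu|_{W_\sigma})+L(\lambda e^t\mu'),
\end{equation}
where $\mu'$ is the restriction of $\mu$ to the complement of these $W_\sigma$.

Let $\sigma$ be good, $k:=|\sigma|$ and $z\in E$, and put $\delta_\sigma(z):=m^{-k}+d(z,F_\sigma)$. Let $i$ be the least integer in $[0,k]$ with $d(z,F_\sigma)<c_0m^{i-k}$, or $i:=k$ if there is none. Then $m^{i-k}$ is comparable to $\delta_\sigma(z)$. Fix a coding of $z$ in $G^{\mathbb N}$, and let $\tau\in\Omega_0$ be the word of length $k-i$ that it determines.

If $k-i\ge D_i$, then goodness and \eqref{c0} show that $z\in F^\circ_{\sigma^{(i+D_i)}}$. So $\tau$ descends from $\sigma^{(i+D_i)}$, and
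\[
S(\tau)\le t-\lb i+\ub D_i\le t+\ub M.
\]
If $k-i<D_i$, then $S(\tau)\le\ub D_i\le\ub M+\lb k\le t+\ub M$ as well. Now follow the coding of $z$ for a bounded number of further generations. For each $\vartheta\in(0,1)$ we obtain
\begin{equation}\label{mass}
e^t\,\delta_\sigma(z)^r\,\mu\big(B(z,\vartheta\delta_\sigma(z))\big)\ge c_\vartheta>0\qquad(z\in E).
\end{equation}
By \eqref{island}, we can fix $\vartheta$ so small that
\begin{equation}\label{apart}
d(z,z')\ge3\vartheta\big(\delta_\sigma(z)+\delta_\sigma(z')\big)\qquad(z\in E\cap W_\sigma,\ z'\in E\setminus W_\sigma).
\end{equation}

Let $\alpha$ be a finite set for which $\card\alpha+\lambda e^t\int\varphi(d(\cdot,\alpha))\,d\mu\le L(\lambda e^t\mu)+1$. Suppose that $d(z,\alpha)\ge3\vartheta\delta_\sigma(z)$ for some $z\in E$. By \eqref{mass}, adding $z$ to $\alpha$ lowers the second term by at least $\lambda c_\vartheta(\varphi(2\vartheta)-\varphi(\vartheta))$. For $\lambda\ge\lambda_0$ with $\lambda_0$ large, this exceeds $2$, which is impossible. So $d(z,\alpha)<3\vartheta\delta_\sigma(z)$ for all $z\in E$ and all good $\sigma$.

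By \eqref{apart}, no point of $\alpha$ is nearest both to a point of $E\cap W_\sigma$ and to a point of $E\setminus W_\sigma$. The measures on the right of \eqref{split} are thus served by disjoint subsets of $\alpha$. Taking the infimum over $\alpha$ proves ``$\ge$'' in \eqref{split}. The reverse inequality is subadditivity.

\emph{Step 4: the contradiction.} By Lemma \ref{cont}, $f(\lambda):=L(\lambda\rho_*)$ is locally a minimum of finitely many of the functions $k+\lambda v_k(\rho_*)$. No single $k$ is minimizing for all large $\lambda$, since $v_k(\rho_*)>\inf_{k'}v_{k'}(\rho_*)$; this infimum is $0$ for $r>0$ and $-\infty$ for $r=0$. So $f$ has a corner at some $\lambda_1>\lambda_0$. Write
\[
\Delta_\delta f:=2f(\lambda_1)-f(\lambda_1+\delta)-f(\lambda_1-\delta).
\]
Then $\Delta_\delta f=c_2\delta$ for some $c_2>0$ and all small $\delta>0$.

As in \eqref{scale}, the functions $L(\lambda e^t\mu|_{W_\sigma})$ and $L(\lambda\rho_\sigma)$ differ by a linear function of $\lambda$. By \eqref{close2} and Lemma \ref{cont}, once $|u|\le n^{-N}$, each term of the sum in \eqref{split} has second difference at least $c_2\delta-C_1n^{-\beta N}$. Here $C_1$ does not depend on $N$ or $t$. The last term of \eqref{split} is concave, so its second difference is non-negative.

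Take $N$ large and $\delta:=2C_1n^{-\beta N}/c_2$. Then \eqref{psi}, \eqref{many} and the smoothness of $\psi$ give
\[
c\,\widetilde q_{j_*}^{\,N}\delta\le\Delta_\delta\psi\le C\delta^2 .
\]
Letting $N\to\infty$, we find $\widetilde q_{j_*}\le n^{-\beta}$.

On the other hand, $\widetilde q_{j_*}$ is the largest entry of $\widetilde q$, so $\widetilde q_{j_*}\ge1/m$. Since $P_2\le1$ and $\kappa\le1$, we also have $\widetilde q_{j_*}\ge q_{j_*}m^{-r}=m^{-(r+\gamma)}$. By \eqref{beta},
\[
\widetilde q_{j_*}\ge m^{-\beta_*}=n^{-\theta\beta_*}>n^{-\beta}.
\]
This contradiction proves the theorem. \qed

\subsection{Concluding remarks and examples}

\begin{example}
Let $m=2$, $n=3$ and $G=\{(0,0),(1,0),(1,1)\}$, with weights $\frac12,\frac16,\frac13$. The first-level rectangles touch, and the row conditions of \cite{KZ} fail. So for $r=0$ even \eqref{order} is not covered by \cite{KZ,ZZ}. Since $H$ contains $\log2$ and $\log3$, we have $H=\R$. By Theorem \ref{main}, the quantization coefficient and the point density measure exist for every $r\ge0$ and every norm.
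\end{example}

\begin{example}\label{exleb}
If $G$ is the full digit set and the weights are equal, then $\mu$ is Lebesgue measure on the unit square. Here $H=\{0\}$, but the coefficient exists by Zador's theorem \cite{GL00,GL04}. Thus \eqref{gap} cannot be omitted from Theorem \ref{converse}.
\end{example}

\begin{example}\label{exirr}
Let $m=3$, $n\ge4$ and $G=\{(0,0),(2,2)\}$, with weights $\frac13,\frac23$. Then \eqref{gap} holds, $H=(\log2)\Z$, and we may take $\chi_r=(1+r)\log3$. We claim that the coefficient of order $r$ exists if and only if $(1+r)\log_23\notin\Q$.

For $n=9$ this is Theorem \ref{converse}. For general $n$, a word of $\Omega_0$ is determined by its row digits, and $s_r$, $S(\sigma)$ and $\Lambda_0(x)$ do not depend on $n$. Moreover, $\nu_\sigma$ is $Cn^{-|\sigma_b|}$-close to a horizontal translate of $\delta_0\otimes\nu$. Use \eqref{global} with $x=t-T$, together with \eqref{scale} and Lemmas \ref{count} and \ref{cont}. It follows that the functions $\Phi$ for two values of $n$ differ by $O(e^{-cT})+o(1)$ for every $T$, hence by $o(1)$. The claim now follows from \eqref{iff}.

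For $n=4$, the number $\theta$ is irrational and $\chi_r/\log2=2(1+r)\theta$. If $r$ is rational, the weights are $r$-arithmetic and yet the coefficient exists. If $(1+r)\theta$ is rational, they are $r$-arithmetic and it does not exist. So the second assumption of Theorem \ref{converse} cannot be omitted either.
\end{example}

For $r$-arithmetic weights outside the scope of Theorem \ref{converse}, the asymptotic formula of Theorem \ref{main} still holds, and the examples show that $\Theta_r$ may or may not be constant. We do not know a criterion in terms of the digits and weights that decides this in all such cases.

\end{document}
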